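\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\dbE{\mathbb{E}}\def\dbF{\mathbb{F}}\def\dbP{\mathbb{P}}\def\dbR{\mathbb{R}}
\def\dbS{\mathbb{S}}\def\dbU{\mathbb{U}}\def\dbV{\mathbb{V}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}
\def\o{\omega}\def\g{\gamma}\def\e{\varepsilon}\def\si{\sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
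\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\bf Path Dependent Zero-sum Games and Non-convex Second Order BSDEs:\\ the Value is a Dirichlet Process but not a Semimartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the value process of a zero-sum stochastic differential game in weak formulation, with a path dependent payoff and a nondegenerate volatility controlled by both players. Pham and Zhang conjectured that, under suitable conditions, this process is a semimartingale, and proposed to extend second order BSDEs to non-convex generators. For every payoff with bounded Fr\'echet derivatives of all orders, we show that the value process solves a wellposed non-convex second order BSDE, in which the increasing process is replaced by a process $K$ of zero quadratic variation. Along dyadic partitions of mesh $h$, the quadratic variation of $K$ decays faster than every power of $1/\log(1/h)$. We then prove that this is optimal for every game whose Hamiltonian is neither convex nor concave: no better rate holds, and $K$ can have infinite $p$-variation on every interval for all $p<2$. In particular the conjecture fails for smooth payoffs, already in dimension two with two actions for each player.
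\end{abstract}

\section{Introduction}

Following Fleming and Souganidis \cite{FS}, zero-sum stochastic differential games have been analyzed mainly with two tools, viscosity solutions and backward SDEs. The second tool gives more than the value. It decomposes the value process into a stochastic integral and a drift, and so provides a gradient where no classical solution is available. Such a decomposition is known when the players control only the drift, see Hamad\`ene and Lepeltier \cite{HL}. It is also known when a single player controls the volatility, through second order BSDEs (2BSDEs) \cite{CSTV,STZ,PTZhou} and $G$-expectations \cite{Peng}. This paper is about the remaining case, in which both players control the volatility.

To fix ideas, let the state follow
\[
dX_t=\si\big(u_t(X_\cdot),v_t(X_\cdot)\big)\,dW_t
\]
under feedback controls $(u,v)$, and denote its law by $\dbP^{u,v}$. The first player maximizes, and the second minimizes, the expectation of a functional $\xi$ of the path. Let $Y$ be the lower value process and set
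\begin{equation}\label{G}
G(\g):=\sup_{u\in\dbU}\inf_{v\in\dbV}\ \si^2(u,v):\g .
\end{equation}
If the second player has only one action, then $G$ is convex, $Y$ is a supermartingale under all the laws, and
\begin{equation}\label{2BSDE}
Y_t=\xi-\int_t^TZ_s\cdot dB_s+K_T-K_t,\qquad 0\le t\le T,
\end{equation}
where $B$ is the canonical process and $K$ is increasing. For a genuine game this argument is lost. Pham and Zhang \cite{PZ} proved that $Y$ is a viscosity solution of the path dependent Bellman-Isaacs equation, and that the game has a value under the Isaacs condition if $\si$ is nondegenerate and $d\le2$. They conjectured that $Y$ is a semimartingale under additional conditions, which they did not specify, and left the 2BSDE theory open. There are thus two problems:

\smallskip
{\it (i) Is the value process a semimartingale under the laws $\dbP^{u,v}$?

(ii) Is there a wellposed equation of the form \eqref{2BSDE} when $G$ is not convex?}
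\smallskip

We answer both for nondegenerate $\si$ and smooth payoffs, in every dimension. The answer to (ii) is positive (Theorem \ref{thm-2BSDE}). Equation \eqref{2BSDE} has a unique solution in which $K$ has zero quadratic variation and satisfies a minimax condition. So $Y$ is a Dirichlet process in the sense of F\"ollmer \cite{Fo}, with one integrand $Z$ for all the laws.

The answer to (i) is negative for every $G$ which is neither convex nor concave (Theorem \ref{thm-sharp} and Corollary \ref{cor-main}). We construct one smooth payoff for which $Y$ is a semimartingale only under those laws $\dbP^{u,v}$ that make every value process a supermartingale, or every value process a submartingale. In the simplest planar game there is no such law. The two theorems also match quantitatively. They identify exactly which rates of decay for the quadratic variation of $K$ can be guaranteed.

Both results come from counting how much information a player can send through the volatility. On the one hand, a player can send $N$ bits that are read by a functional whose derivatives grow only polynomially in $N$. The players can therefore be made to evaluate a max-min formula with $2^N$ entries, and a smooth payoff can imitate a rough one at scale $2^{-N^c}$, for some $c>0$, with a loss polynomial in $N$. On the other hand, at resolution $1/R$ there are only $\exp(CR^7)$ relevant paths. Hence a smooth payoff is nearly insensitive to the shape of the path on most short intervals, and there the interior estimates for the Markovian equation apply.

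The closest earlier work is Possama\"\i, Touzi and Zhang \cite{PTZ}, who characterize saddle points by means of a 2BSDE, and Pham and Zhang \cite{PZ2}, who develop norm estimates for semimartingales with the game in view. Decompositions of Dirichlet type were obtained by Gozzi and Russo \cite{GR} and by Bouchard, Loeper and Tan \cite{BLT} for functionals that are known to have a continuous space derivative. Here the existence of $Z$ is the main point. Markovian Isaacs equations can have singular solutions in high dimension \cite{NV}. Our counterexample has a different origin, since it exists in the plane, where the Markovian equation has classical solutions \cite{An}. Three classical ideas enter the proofs: evaluating a formula by a game \cite{CKS}, writing a Lipschitz function as a max-min of affine functions \cite{ES}, and the metric entropy of H\"older balls \cite{KT}.

We do not include a drift, a running payoff, or state dependence in $\si$. This is a restriction on Theorem \ref{thm-2BSDE}. It also means that Theorem \ref{thm-sharp} says nothing about games in which a running payoff makes the Hamiltonian smooth.

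The paper is organized as follows. Section \ref{sect-prelim} introduces the game and Section \ref{sect-main} states the results. In Section \ref{sect-2BSDE} we solve the 2BSDE. Section \ref{sect-formula} shows how smooth payoffs evaluate max-min formulas, and Section \ref{sect-sharp} constructs the counterexample. Some technical proofs are collected in the Appendix.

\section{Preliminaries}\label{sect-prelim}

\subsection{The canonical space}

Let $\Om:=\{\o\in C([0,T],\dbR^d):\o_0=0\}$, with the uniform norm $\|\cdot\|$, the canonical process $B$ and its filtration $\dbF$. We write $\Om^t$ for the paths on $[t,T]$ starting from $0$, $\o\otimes_t\o'$ for the concatenation of $\o\in\Om$ and $\o'\in\Om^t$, and $\xi^{t,\o}(\o'):=\xi(\o\otimes_t\o')$. The space $\dbS^d$ of symmetric matrices carries the inner product $\g:\g':=\tr(\g\g')$ and the associated norm.

Let $UC_b(\Om)$ be the space of bounded uniformly continuous functionals. Let $C_b^\infty(\Om)$ be the space of those which have bounded Fr\'echet derivatives of all orders, and set
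\[
\|\xi\|_r:=\sum_{j=0}^r\sup_{\o}\|D^j\xi(\o)\| .
\]
A functional is \emph{cylindrical} if it depends only on the values of $\o$ at finitely many times, called its \emph{nodes}. For an interval $Q$, we denote by $\o^Q$ the path obtained from $\o$ by linear interpolation on $Q$, and we put $\osc_Q\o:=\sup_{s,s'\in Q}|\o_s-\o_{s'}|$.

Let $h_n:=2^{-n}T$ and let $\cD_n$ be the set of dyadic intervals $[kh_n,(k+1)h_n]\subset[0,T]$. If $\Delta_QX$ is the increment of a process $X$ over $Q$, we set
\[
[X]_n^I:=\sum_{Q\in\cD_n,\ Q\subset I}|\Delta_QX|^2,\qquad [X]_n:=[X]_n^{[0,T]} .
\]

\subsection{The game}

Let $\dbU,\dbV$ be Borel spaces and let $\si:\dbU\times\dbV\to\dbS^d$ be measurable. The following assumption is always in force.

\begin{assum}\label{assum}
There are constants $0<c_0\le C_0$ such that $c_0I_d\le\si^2\le C_0I_d$.
\end{assum}

Let $\cP^t$ be the set of laws on $\Om^t$ under which the canonical process is a martingale with $d\langle B\rangle_s=\alpha_s\,ds$ and $c_0I_d\le\alpha\le C_0I_d$. We write $\cP:=\cP^0$.

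We use the admissible controls of \cite{PZ}. Thus $\cU_t$ consists of the $\dbU$-valued progressively measurable processes on $\Om^t$ which take finitely many values and are constant in time on the intervals $[t_i,t_{i+1})$ of some deterministic partition. The set $\cV_t$ is defined in the same way. For $(u,v)\in\cU_t\times\cV_t$ the state equation is solved interval by interval. Its law $\dbP^{t,u,v}$ belongs to $\cP^t$, with $\alpha=\si^2(u,v)$, and we write $\dbP^{u,v}:=\dbP^{0,u,v}$. The lower value of a payoff $\xi\in UC_b(\Om)$ is
\[
\cE_t[\xi](\o):=\sup_{u\in\cU_t}\inf_{v\in\cV_t}\dbE^{t,u,v}[\xi^{t,\o}] .
\]
We do not need the Isaacs condition. The results for the upper value follow by exchanging the players and replacing $\xi$ with $-\xi$.

By definition $\cE_t$ is monotone, and
\begin{align}
&\cE_t[\eta_1\xi+\eta_2]=\eta_1\cE_t[\xi]+\eta_2\quad\text{for $\cF_t$-measurable $\eta_1\ge0$ and $\eta_2$},\label{cash}\\
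&\big|\cE_t[\xi]-\cE_t[\xi']\big|(\o)\le\sup_{u,v}\big|\dbE^{t,u,v}[(\xi-\xi')^{t,\o}]\big| .\label{dom}
\end{align}
In particular, $\cE_t[\xi]$ is $L$-Lipschitz if $\xi$ is. We take the next lemma from \cite[Lemmas 4.1, 4.2, 4.5, Theorem 5.1 and Remark 5.3]{PZ}, with the numbering of the arXiv version.

\begin{lem}\label{lem-DPP}
(i) For $\xi\in UC_b(\Om)$, $\cE_t[\xi](\o)$ is continuous in $(t,\o)$ and uniformly continuous in $\o$. Moreover $\cE_s[\cE_t[\xi]]=\cE_s[\xi]$ for $s\le t$.

(ii) For bounded Lipschitz $\varphi:\dbR^d\to\dbR$, the function $w(\tau,x):=\cE_t[\varphi(x+B_{t+\tau}-B_t)]$, which does not depend on $(t,\o)$, is a viscosity solution of
\begin{equation}\label{PDE}
\partial_\tau w=\tfrac12G(D^2w),\qquad w(0,\cdot)=\varphi .
\end{equation}
\end{lem}

If $\xi$ is $L$-Lipschitz, then Lemma \ref{lem-DPP} (i) and \eqref{dom} give
\begin{equation}\label{treg}
\big|\cE_{s'}[\xi]-\cE_s[\xi]\big|(\o)\le CL\big(\osc_{[s,s']}\o+\sqrt{s'-s}\big),\qquad s\le s'.
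\end{equation}
On an interval where the payoff sees only the endpoints of the path, much more is true. The next lemma is the interior $C^{1,\beta}$ estimate for \eqref{PDE}. Its proof is in the Appendix.

\begin{lem}\label{lem-local}
There are $\beta\in(0,1)$ and $C$, depending only on $d,c_0,C_0$, with the following property. Let $Q=[t,t']$, and let $\zeta$ be bounded and $L$-Lipschitz with $\zeta(\o)=\zeta(\o^Q)$ for all $\o$. For $s\in[t,t')$ put $\tau:=t'-s$. Then there is an $\cF_s$-measurable vector $p_s$ with $|p_s|\le L$ such that, on all of $\Om$ and for $s\le s'\le s+\tau/2$,
\[
\big|\cE_{s'}[\zeta]-\cE_s[\zeta]-p_s\cdot(B_{s'}-B_s)\big|\le CL\,\tau^{-\beta/2}\big(|B_{s'}-B_s|^2+s'-s\big)^{\frac{1+\beta}2}.
\]
\end{lem}

\section{Main results}\label{sect-main}

\subsection{The non-convex 2BSDE}

For $\dbP=\dbP^{u,v}$ and $(u',v')\in\cU_t\times\cV_t$, let $\dbP\otimes_t\dbP^{t,u',v'}$ be the law obtained by switching to $(u',v')$ at time $t$. It is again the law of an admissible pair, and it agrees with $\dbP$ on $\cF_t$.

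\begin{defn}\label{defn-2BSDE}
A triple $(Y,Z,K)$ of progressively measurable processes, with $Y$ and $Z$ bounded, is a \emph{solution of the 2BSDE} with terminal condition $\xi$ if, under each $\dbP=\dbP^{u,v}$,

(i) $Y$ and $K$ are continuous, $K_0=0$, and \eqref{2BSDE} holds;

(ii) $[K]_n\to0$ in probability;

(iii) for every $t$,
\[
\essinf_{u'\in\cU_t}\ \esssup_{v'\in\cV_t}\ \dbE^{\dbP\otimes_t\dbP^{t,u',v'}}\big[K_T-K_t\,\big|\,\cF_t\big]=0,\qquad\dbP\text{-a.s.}
\]
\end{defn}

When $\dbV$ is a singleton, (iii) is the minimum condition of \cite{STZ}. Then $Y$ is a supermartingale, and (ii) forces $K$ to be increasing.

\begin{thm}\label{thm-2BSDE}
Let $\xi\in C_b^\infty(\Om)$. Then the 2BSDE has a solution, which is unique up to null sets under each $\dbP^{u,v}$. We have $Y_t=\cE_t[\xi]$ and $|Z|\le\sup\|D\xi\|$. Moreover \eqref{2BSDE} holds under every $\dbP\in\cP$, and for every $q>0$ there is a constant $C_q$ such that
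\begin{equation}\label{rate}
\sup_{\dbP\in\cP}\dbE^\dbP\big[[K]_n\big]\le C_q\,n^{-q},\qquad n\ge1 .
\end{equation}
\end{thm}

\subsection{Sharpness and the semimartingale conjecture}

\begin{defn}
A matrix $a\in\dbS^d$ is \emph{two-sided} if the function $\g\mapsto G(\g)-a:\g$ takes both signs. Otherwise it is \emph{one-sided}.
\end{defn}

\begin{thm}\label{thm-sharp}
Assume that $G$ is neither convex nor concave. Let $\delta_n>0$ satisfy $n^q\delta_n\to0$ for every $q$. Then there is $\xi\in C_b^\infty(\Om)$ such that, for every $\dbP\in\cP$, the following holds $\dbP$-a.s. If $I$ is an interval of positive length on which $\alpha$ agrees a.e.\ with a continuous function with two-sided values, then
\[
\limsup_{n\to\infty}\ \delta_n^{-1}[K]_n^I=\infty ,
\]
and $K$ has infinite $p$-variation on $I$ for every $p\in[1,2)$.
\end{thm}

\begin{cor}\label{cor-main}
Assume that $G$ is neither convex nor concave, and let $Y$ be the value process of the payoff in Theorem \ref{thm-sharp}.

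(i) Let $(u,v)\in\cU_0\times\cV_0$ and $s<t$. Then $Y$ is a $\dbP^{u,v}$-semimartingale on $[s,t]$ if and only if $\si^2(u_r,v_r)$ is one-sided for $dr\times d\dbP^{u,v}$-a.e.\ $(r,\o)\in[s,t]\times\Om$. In that case the value processes of bounded Lipschitz payoffs are all supermartingales, or all submartingales, on $[s,t]$.

(ii) There are constant controls $(u,v)$ such that $Y$ is not a $\dbP^{u,v}$-semimartingale on any interval.
\end{cor}

\begin{eg}\label{eg}
Let $d=2$, $\dbU=\dbV=\{1,2\}$ and $\si(u,v)=\mathrm{diag}(u,v)$. Then
\[
G(\g)=\max(\g_{11},4\g_{11})+\min(\g_{22},4\g_{22}).
\]
The Isaacs condition holds, and the game has a value by \cite[Proposition 6.4]{PZ}. The function $G(\g)+G(-\g)$ is positive at $\mathrm{diag}(1,0)$ and negative at $\mathrm{diag}(0,1)$, so every matrix is two-sided. Hence there is a smooth payoff whose value process is not a semimartingale on any interval, under any admissible pair of controls. This includes the Wiener measure and all approximate saddle points.
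\end{eg}

\begin{rem}
(i) If $d=1$, then $G$ is convex or concave, so the dimension in Example \ref{eg} is minimal. If $G$ is convex, it is the Hamiltonian of the control problem whose covariance matrices are the $a$ with $a:\g\le G(\g)$ for all $\g$. Under the corresponding laws $Y$ is a supermartingale, see Lemma \ref{lem-onesided}. The concave case is symmetric.

(ii) By \cite[Theorem 5.1]{PZ}, $Y$ is a viscosity solution of $-\partial_tY-\frac12G(\partial^2_{\o\o}Y)=0$. A $C^{1,2}$ functional is a semimartingale by the functional It\^o formula. So in Example \ref{eg} the solution is not classical on any time interval, although the equation is uniformly parabolic and the terminal condition is smooth.
\end{rem}

\section{Wellposedness of the 2BSDE}\label{sect-2BSDE}

In this section $\xi\in C_b^\infty(\Om)$, $L:=\sup\|D\xi\|$ and $Y_t:=\cE_t[\xi]$. Constants may depend on $\xi$ and on the integers $q,r$ below, but not on $n$, $R$ or $\dbP\in\cP$. Let $[\o]$ be the H\"older seminorm of exponent $1/3$. By the Burkholder-Davis-Gundy inequality and Kolmogorov's criterion, each moment of $[B]$ is bounded uniformly over all $\cP^t$.

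We identify $D\xi(\o)$ with an $\dbR^d$-valued measure on $(0,T]$ and write $|D\xi(\o)|$ for its total variation measure. The first lemma says that these measures are almost dominated by a single one.

\begin{lem}\label{lem-dominate}
For every integer $r\ge1$ there is $C$ such that, for every $R\ge2$, some measure $\nu$ of total mass at most $\exp(CR^7)$ satisfies
\[
|D\xi(\o)|(S)\le\nu(S)+CR^{-r}\qquad\text{for all Borel sets $S$ and all $\o$ with }[\o]\le R .
\]
\end{lem}

\begin{proof}
Take a uniform grid of mesh at most $R^{-6}$ with at most $CR^6$ points. Classify the paths with $[\o]\le R$ by their values on the grid, rounded to multiples of $1/R$. There are at most $(CR^2)^{CR^6}\le\exp(CR^7)$ classes, each of diameter at most $C/R$. Pick a path $\o^i$ in each class.

Let $\o$ be in the class of $\o^i$ and put $e:=\o-\o^i$, so that $\|e\|\le C/R$ and $[e]\le2R$. Let $\hat e$ be the piecewise linear interpolation of $e$ on a fixed grid of mesh at most $R^{-3(r+1)}$, with at most $CR^{3(r+1)}$ points. Then $\|e-\hat e\|\le CR^{-r}$. Moreover $\hat e=\sum_lc_le_l$ with $|c_l|\le C$, where the $e_l$ are the hat functions of this grid times the coordinate vectors. By Taylor's formula,
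\[
\Big\|D\xi(\o)-\sum_{j=0}^{r-1}\frac1{j!}D^{j+1}\xi(\o^i)[\hat e,\dots,\hat e,\cdot\,]\Big\|\le C\|e-\hat e\|+C\|\hat e\|^r\le CR^{-r}
\]
in total variation norm. The total variation measure of the sum is dominated by
\[
\nu^i:=C\sum_{j=0}^{r-1}\ \sum_{l_1,\dots,l_j}\big|D^{j+1}\xi(\o^i)[e_{l_1},\dots,e_{l_j},\cdot\,]\big| .
\]
This measure does not depend on $\o$, and its mass is at most $CR^{3r(r+1)}$. We take $\nu:=\sum_i\nu^i$.
\end{proof}

\begin{lem}\label{lem-approx}
Let $q\ge1$ be an integer. For each $n$ there is an adapted process $Z^n$ with $|Z^n|\le L$, constant on each interval $[kh_n,(k+1)h_n)$, such that $M^n:=\int_0^\cdot Z^n\cdot dB$ satisfies
\[
\sup_{\dbP\in\cP}\dbE^\dbP\big[[Y-M^n]_n+[Y-M^n]_{n+1}\big]\le Cn^{-q}.
\]
\end{lem}

\begin{proof}
By \eqref{treg} it suffices to consider large $n$. Let $b$ be the power of two with $n^{q/\beta}\le b<2n^{q/\beta}$. Set
\[
h:=h_n,\qquad H:=bh,\qquad R:=n^{1/8},
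\]
and fix an integer $r\ge8(q+q/\beta)$. Below, $Q$ runs over the dyadic intervals of length $H$. Put $\xi^Q(\o):=\xi(\o^Q)$ and $Y^Q_s:=\cE_s[\xi^Q]$.

\emph{Step 1.} We first show that $Y$ is close to $Y^Q$ on most of the intervals $Q$. Let $Q^\circ$ be the interior of $Q$ and
\[
\mu_Q:=\sup_{[\o]\le R}|D\xi(\o)|(Q^\circ)\le L .
\]
The path $\o-\o^Q$ vanishes outside $Q^\circ$ and has norm at most $\osc_Q\o$. Linear interpolation does not increase the H\"older seminorm. So if $[\o]\le R$, the same bound holds on the whole segment from $\o$ to $\o^Q$. Therefore, for all $\o$,
\[
|\xi-\xi^Q|(\o)\le\osc_Q\o\,\big(\mu_Q+LR^{-r}[\o]^r\big).
\]
Let $s\in Q$. Since $[\o\otimes_s\o']\le[\o]+[\o']$, inequality \eqref{dom} gives
\[
|Y_s-Y_s^Q|(\o)\le C\big(\osc_Q\o+\sqrt H\big)\big(\mu_Q+R^{-r}(1+[\o])^r\big),
\]
and hence
\begin{equation}\label{YQ}
\dbE^\dbP\big[|Y_s-Y^Q_s|^2\big]\le CH\big(\mu_Q^2+R^{-2r}\big).
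\end{equation}
The sets $Q^\circ$ are disjoint and $\mu_Q^2\le L\mu_Q$. So Lemma \ref{lem-dominate} yields
\begin{equation}\label{sumQ}
\sum_QH\big(\mu_Q^2+R^{-2r}\big)\le C\big(H\exp(Cn^{7/8})+n^{-r/8}\big)\le Cn^{-r/8}.
\end{equation}

\emph{Step 2.} Let $Q=[t,t+H]$ and $s=t+H-jh$, where $1\le j\le b$. On $[s,s+h)$ we set $Z^n:=0$ if $j=1$. If $j\ge2$ we set $Z^n:=p_s$, the vector given by Lemma \ref{lem-local} for $\zeta=\xi^Q$. For $s'\in\{s+h/2,s+h\}$ we then have
\[
\dbE^\dbP\big[|Y_{s'}-Y_s-Z^n_s\cdot(B_{s'}-B_s)|^2\big]\le Chj^{-\beta}+CH\big(\mu_Q^2+R^{-2r}\big).
\]
This follows from \eqref{treg} if $j=1$, and from Lemma \ref{lem-local} and \eqref{YQ} if $j\ge2$. By subtraction, the same bound holds for the increment of $Y-M^n$ over $[s+h/2,s+h]$. Sum over $j$ and $Q$. Using $h\sum_{j\le b}j^{-\beta}\le CHb^{-\beta}$ and \eqref{sumQ}, we obtain the bound $C(b^{-\beta}+b\,n^{-r/8})\le Cn^{-q}$.
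\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2BSDE}]
\emph{Step 1.} We construct $Z$ and $K$. Fix $q\ge4$ and take $Z^n,M^n$ from Lemma \ref{lem-approx}. For $\dbP\in\cP$, orthogonality of martingale increments gives
\[
c_0\,\dbE^\dbP\int_0^T|Z^{n+1}-Z^n|^2dt\le\dbE^\dbP\big[|M_T^{n+1}-M^n_T|^2\big]=\dbE^\dbP\big[[M^{n+1}-M^n]_{n+1}\big]\le Cn^{-q}.
\]
The square roots of these bounds are summable. So $Z^n$ converges $dt\times d\dbP$-a.e., and $M^n$ converges uniformly $\dbP$-a.s. Let $Z$ and $M$ be the pointwise limits, set to zero where they do not exist. They do not depend on $\dbP$, because the $M^n$ are defined path by path. Under each $\dbP\in\cP$ we have $M=\int_0^\cdot Z\cdot dB$ and $\dbE^\dbP[|M_T-M_T^n|^2]\le Cn^{2-q}$. Hence $K:=Y_0+M-Y$ satisfies \eqref{2BSDE}, and
\[
\dbE^\dbP\big[[K]_n\big]\le2\dbE^\dbP\big[[Y-M^n]_n\big]+2\dbE^\dbP\big[|M_T-M^n_T|^2\big]\le Cn^{2-q}.
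\]

Suppose that $(Z',K')$ is another pair which, together with $Y$, satisfies (i) and (ii) of Definition \ref{defn-2BSDE} under some $\dbP\in\cP$. Then $\int(Z-Z')\cdot dB=K-K'$ has zero quadratic variation, so $(Z',K')=(Z,K)$ under $\dbP$. In particular $K$ does not depend on $q$, and \eqref{rate} follows.

\emph{Step 2.} Let $(Y',Z',K')$ be any triple, with $Y'$ and $Z'$ bounded, which satisfies (i) of Definition \ref{defn-2BSDE} under all admissible laws. Then
\[
\dbE^{\dbP\otimes_t\dbP^{t,u',v'}}\big[K'_T-K'_t\,\big|\,\cF_t\big](\o)=Y'_t(\o)-\dbE^{t,u',v'}[\xi^{t,\o}],\qquad\dbP\text{-a.s.}
\]
The last term is $L$-Lipschitz in $\o$, uniformly in $(u',v')$. On a separable space, the pointwise supremum or infimum of a bounded family of $L$-Lipschitz functions equals that of a countable subfamily. It is therefore also the essential one. So the left side of (iii) equals $Y'_t-\cE_t[\xi]$, and (iii) holds if and only if $Y'=Y$. Together with Step 1, this proves existence and uniqueness.
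\end{proof}

\section{Evaluating max-min formulas with smooth payoffs}\label{sect-formula}

\subsection{Sending signals through the volatility}

Divide an interval $Q$ into $m$ equal parts and let $\Delta_1\o,\dots,\Delta_m\o$ be the increments of $\o$. Define
\[
x_Q(\o):=|Q|^{-1/2}(\Delta_1\o,\dots,\Delta_m\o)\in\dbR^{md},\qquad A(x):=\sum_{i=1}^mx_ix_i^\top .
\]
Then $A_Q:=A(x_Q)$ is the empirical covariance on $Q$. Note that
\begin{equation}\label{Ax}
\tr A(x)=|x|^2,\qquad|A(x)-A(y)|\le(|x|+|y|)\,|x-y| .
\end{equation}
The following law of large numbers is proved in the Appendix.

\begin{lem}\label{lem-LLN}
For every $\eta>0$ there are $C,c>0$ such that, for all $m$, all $Q\subset[t,T]$ and all $\dbP\in\cP^t$,
\[
\dbP\Big(\Big|A_Q-\frac1{|Q|}\int_Q\alpha_s\,ds\Big|>\frac\eta2\Big)\le e_m:=Ce^{-c\sqrt m}.
\]
\end{lem}

Let $R_0:=d(C_0+2)$. For $\eta\in(0,1]$ and $|\g|\le2$ we introduce the compact sets
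\begin{align*}
\Gamma^+(\g)&:=\{A\ge0:\ \tr A\le R_0,\ A:\g\ge G(\g)-2\eta\},\\
\Gamma^-(\g)&:=\{A\ge0:\ \tr A\le R_0,\ A:\g\le G(\g)+2\eta\}.
\end{align*}
The maximizer can force $A_Q$ into the first set, and the minimizer can force it into the second.

\begin{lem}\label{lem-force}
Let $Q=[s,s']$, $\o\in\Om$, and $V\in UC_b(\Om)$ with $|V|\le1$.

(i) If $y\le1$ and $V^{s,\o}\ge y$ on $\{A_Q\in\Gamma^+(\g)\}$, then $\cE_s[V](\o)\ge y-2e_m$.

(ii) If $y\ge-1$ and $V^{s,\o}\le y$ on $\{A_Q\in\Gamma^-(\g)\}$, then $\cE_s[V](\o)\le y+2e_m$.
\end{lem}

\begin{proof}
By \eqref{G} there is an action $u$ with $\si^2(u,v):\g\ge G(\g)-\eta$ for all $v$. Play it constantly. By Lemma \ref{lem-LLN}, $A_Q\in\Gamma^+(\g)$ with probability at least $1-e_m$ against every control $v$. This gives (i).

For (ii), choose $\psi:\dbU\to\dbV$ with $\si^2(u,\psi(u)):\g\le G(\g)+\eta$. If $u\in\cU_s$, then $v:=\psi(u)\in\cV_s$, since $u$ takes finitely many values. Under $\dbP^{s,u,v}$ we have $A_Q\in\Gamma^-(\g)$ with probability at least $1-e_m$.
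\end{proof}

\subsection{Max-min formulas}

A \emph{formula of depth $N$} is a complete binary tree of depth $N$. Each interior vertex is labelled $\max$ or $\min$, and each leaf is labelled by a functional. Evaluating from the leaves gives a functional $F_\iota$ at each vertex $\iota$. The \emph{value} of the formula is the functional at the root. A shallower or incomplete tree can be completed by repeating leaves.

\begin{prop}\label{prop-formula}
Assume that $G$ is neither convex nor concave. Let $0\le S<S'\le T$ and let $r,N\ge1$. Let $F$ be the value of a formula of depth $N$ whose leaves $\ell$ are cylindrical functionals in $C_b^\infty(\Om)$, with nodes in $[0,S]$, $|\ell|\le1$ and $\|\ell\|_r\le C_1$. Then for every $m$ there is a cylindrical $\hat F\in C_b^\infty(\Om)$, with nodes in $[0,S']$, such that
\[
\big|\cE_S[\hat F]-F\big|\le2Ne_m,\qquad\|\hat F\|_r\le C\big(N^{3/2}m^{1/2}\big)^r .
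\]
Here $e_m$ is as in Lemma \ref{lem-LLN}, for an $\eta$ depending only on $G$. The constant $C$ depends only on the game, $r$, $C_1$ and $S'-S$.
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Since $G$ is positively homogeneous and not concave, there are $\g_1,\g_2$ of norm at most one with
\[
G(\g_1)+G(\g_2)>G(\g_1+\g_2)+6\eta
\]
for all small $\eta$. Then $\Gamma^+(\g_1)\cap\Gamma^+(\g_2)\cap\Gamma^-(\g_1+\g_2)$ is empty. By compactness there are $\chi_1,\chi_2\in C_c^\infty(\dbS^d;[0,1])$ such that
\[
\chi_i=1\ \text{ on }\Gamma^+(\g_i),\qquad\chi_1\chi_2=0\ \text{ on }\Gamma^-(\g_1+\g_2).
\]
We use these functions at the $\max$ vertices. Since $G$ is not convex, the same argument gives matrices $\g_i'$ and functions $\chi'_i$ with the roles of $\Gamma^+$ and $\Gamma^-$ exchanged. We use those at the $\min$ vertices.

Divide $[S,S']$ into $N$ equal intervals $J_k=[\tau_k,\tau_{k+1}]$, $0\le k<N$. At a leaf set $\hat F_\iota:=F_\iota$. Let $\iota$ be a $\max$ vertex at depth $k$, with children $\iota1$ and $\iota2$. Evaluate the $\chi_i$ at $A_{J_k}$ and set
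\begin{equation}\label{gate}
\hat F_\iota:=\chi_1(1-\chi_2)\hat F_{\iota1}+\chi_2(1-\chi_1)\hat F_{\iota2}+\big[\chi_1\chi_2-(1-\chi_1)(1-\chi_2)\big].
\end{equation}
At a $\min$ vertex use $\chi_i'$ and subtract the bracket instead of adding it. In both cases $\hat F_\iota$ is a convex combination of $\hat F_{\iota1}$, $\hat F_{\iota2}$, $1$ and $-1$, so $|\hat F_\iota|\le1$. Let $\hat F$ be the functional at the root.

\emph{Step 2: the value.} We show by backward induction on the depth $k$ of $\iota$ that
\[
\big|\cE_{\tau_k}[\hat F_\iota]-F_\iota\big|\le2(N-k)e_m .
\]
This is clear for $k=N$. Let $\iota$ be a $\max$ vertex at depth $k<N$. Put
\[
V:=\cE_{\tau_{k+1}}[\hat F_\iota],\qquad V_i:=\cE_{\tau_{k+1}}[\hat F_{\iota i}],\qquad e':=2(N-k-1)e_m .
\]
Then $|V_i-F_{\iota i}|\le e'$, and $F_{\iota i}$ is $\cF_S$-measurable.

If $A_{J_k}\in\Gamma^+(\g_1)$, then $\chi_1=1$, and \eqref{cash} gives
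\[
V=(1-\chi_2)V_1+\chi_2\ge V_1\ge F_{\iota1}-e'.
\]
By Lemmas \ref{lem-DPP} and \ref{lem-force}, $\cE_{\tau_k}[\hat F_\iota]=\cE_{\tau_k}[V]\ge F_{\iota1}-e'-2e_m$. The same holds with $F_{\iota2}$.

If $A_{J_k}\in\Gamma^-(\g_1+\g_2)$, then one of the $\chi_i$ vanishes, say $\chi_2$. Then
\[
V=\chi_1V_1-(1-\chi_1)\le V_1\le F_\iota+e'.
\]
So $\cE_{\tau_k}[\hat F_\iota]\le F_\iota+e'+2e_m$. A $\min$ vertex is treated in the same way, with the inequalities reversed.

\emph{Step 3: the derivatives.} By \eqref{Ax}, the function $x\mapsto\chi_i(A(x))$ is supported in a ball of $\dbR^{md}$ whose radius does not depend on $m$. Hence its derivatives of each order are bounded uniformly in $m$. The linear map $\o\mapsto x_{J_k}(\o)$ has norm at most $\Theta:=C\sqrt{mN}$, and we may assume $\Theta\ge1$. So the $j$-th derivatives of the three coefficients in \eqref{gate} are bounded by $C\Theta^j$.

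Let $b_j(k)$ be the largest value of $\sup\|D^j\hat F_\iota\|$ over the vertices at depth $k$. The first two coefficients in \eqref{gate} are nonnegative and their sum is at most one. So for $1\le j\le r$ the Leibniz rule gives
\[
b_j(k)\le b_j(k+1)+C\Theta^j+C\sum_{l<j}\Theta^{j-l}\,b_l(k+1).
\]
Since $b_0\le1$ and $b_j(N)\le C_1$, induction on $j$ yields $b_j(k)\le C(N\Theta)^j$ for all $k$.
\end{proof}

\section{Failure of the semimartingale property}\label{sect-sharp}

Throughout this section $G$ is neither convex nor concave. Let $a$ be two-sided, with $0\le a\le C_0I_d$. Then there are matrices $\g_0,\g_1$ of norm one and $\eta\in(0,1]$ such that
\begin{equation}\label{ball}
a:\g_0\le G(\g_0)-6\eta,\qquad a:\g_1\ge G(\g_1)+6\eta .
\end{equation}
We call the open ball $\cO\subset\dbS^d$ with center $a$ and radius $\eta$ a \emph{two-sided ball}.

Let $I'$ be a dyadic interval and let $n$ be large. Let $t_0<\dots<t_{k_n}$ be the multiples of $h_n$ in $I'$, so that $k_n=|I'|/h_n$. We shall detect oscillations with the alternating sum
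\[
\Sigma_n(X):=\sum_{k=0}^{k_n-2}(-1)^k\big(X_{t_k}-X_{t_{k+1}}\big).
\]
The next proposition is the main step. It adds to a given payoff a small smooth perturbation which makes the value process oscillate.

\begin{prop}\label{prop-step}
Let $0<S<S'\le T$, and let $\zeta\in C_b^\infty(\Om)$ be cylindrical with nodes in $[0,S]$. Let $I\subset[0,S]$ be a dyadic interval, let $\cO$ be a two-sided ball, and let $r\ge1$. Set
\[
\e_n:=n^{-8r-3}\sqrt{h_n}.
\]
Then there is a dyadic interval $I'\subset I$ such that, for all large $n$, some cylindrical $\zeta_n\in C_b^\infty(\Om)$ with nodes in $[0,S']$ and $\|\zeta_n\|_r\le1/n$ has the following property. If $\xi\in UC_b(\Om)$ and $|\xi-\zeta-\zeta_n|\le\e_n/16$, then
\[
\dbP\Big(\alpha\in\cO\text{ a.e.\ on }I,\quad\Sigma_n(\cE_\cdot[\xi])<\tfrac14k_n\e_n\Big)\le\frac1n\qquad\text{for all }\dbP\in\cP .
\]
\end{prop}

\begin{proof}
Choose $I'=[t_0,t_0+|I'|]$ so that $Q:=[t_0,t_0+2|I'|]$ is contained in $I$ and has no node of $\zeta$ in its interior. Write $h:=h_n$, $\e:=\e_n$, $Q_k:=[t_k,t_{k+1}]$ and $Y^0_t:=\cE_t[\zeta]$. Constants in this proof do not depend on $n$, $\xi$ or $\dbP$.

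Lemma \ref{lem-local} applies to $\zeta$ on $Q$. It gives
\begin{equation}\label{Y0}
Y^0_{t_{k+1}}-Y^0_{t_k}=p_{t_k}\cdot\Delta_{Q_k}B+\varrho_k,\qquad|\varrho_k|\le C\big(|\Delta_{Q_k}B|^2+h\big)^{\frac{1+\beta}2},
\end{equation}
with $|p_{t_k}|\le C$. We take $m:=n^3$. We let $e_m$ be the larger of the two error terms associated with \eqref{ball} and with Proposition \ref{prop-formula}. Then $e_m\le Ce^{-cn^{3/2}}$, which is smaller than every power of $h$ for large $n$.

\emph{Step 1: a stopping game.} Let $\Gamma_k:=\Gamma^+(\g_0)$ for even $k$ and $\Gamma_k:=\Gamma^-(\g_1)$ for odd $k$. Call $x\in\dbR^{md}$ \emph{quiet} if $|A(x)-a|\le2\eta$. If $x$ is quiet and $A(y)\in\Gamma_k$, then $|x|^2,|y|^2\le R_0$, and $|A(x)-A(y)|\ge2\eta$ by \eqref{ball}. By \eqref{Ax}, the maximum norm of $x-y$ satisfies
\[
|x-y|_\infty\ge2\rho,\qquad\text{where }\rho:=\frac{\eta}{2\sqrt{R_0md}} .
\]
Let $\mathcal N_k$ be a maximal $\rho$-separated subset of $\{y:A(y)\in\Gamma_k\}$ for this norm. It has at most $\exp(Cm\log m)$ elements. Define
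\[
s_k:=0\vee\Big(1\wedge\max_{y\in\mathcal N_k}\big(2-\rho^{-1}|x_{Q_k}-y|_\infty\big)\Big).
\]
Then $s_k=1$ if $A_{Q_k}\in\Gamma_k$, and $s_k=0$ if $x_{Q_k}$ is quiet. Set
\[
F:=\rho\sqrt h\ \max_{\substack{k<k_n\\ k\text{ even}}}\ \Big(s_k\wedge\min_{\substack{j<k\\ j\text{ odd}}}(1-s_j)\Big).
\]
This is the payoff of a Dynkin game. The maximizer may stop at even steps and receive $\rho\sqrt h$, and the minimizer may stop at odd steps and pay $0$. More precisely, if $s_0=\dots=s_{k-1}=0$, then
\begin{equation}\label{stop}
F\ge\rho\sqrt h\,s_k\ \text{ for even }k,\qquad F\le\rho\sqrt h\,(1-s_k)\ \text{ for odd }k .
\end{equation}

\emph{Step 2: a smooth version of $F$.} The coordinates of $\sqrt h\,x_{Q_k}$ are increments of coordinates of $\o$. Hence $F$ is obtained by a bounded number of layers of maxima and minima from functionals of the form $c$ or $c\pm(\o^l_{s'}-\o^l_s)$, with $c\in\dbR$ and $s,s'\in I'$. Each maximum or minimum has at most $k_n+\exp(Cm\log m)$ terms. So $F$ is the value of a formula of depth
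\[
N\le C(n+m\log m)\le Cn^4 .
\]
Fix a smooth nondecreasing $\theta:\dbR\to[-1,1]$ with bounded derivatives, equal to the identity on $[0,1/2]$. It commutes with $\max$ and $\min$, and $0\le F\le1/2$ for large $n$. So we may compose every leaf with $\theta$ without changing $F$.

Proposition \ref{prop-formula} now gives $\hat F$ with $\|\hat F\|_r\le Cn^{8r}$. Put
\[
\lambda:=\frac{\e}{\rho\sqrt h}\le Cn^{-8r-3/2},\qquad\zeta_n:=\lambda\hat F .
\]
Then $\|\zeta_n\|_r\le1/n$ for large $n$. Since $\zeta$ is $\cF_S$-measurable, $\cE_S[\zeta+\zeta_n]=\zeta+\lambda\cE_S[\hat F]$. Thus $Y_t:=\cE_t[\xi]$ satisfies
\begin{equation}\label{YF}
\big|Y_t-\cE_t[\zeta+\lambda F]\big|\le2\lambda Ne_m+\e/16,\qquad t\le S .
\end{equation}

\emph{Step 3: the oscillation.} Let $k<k_n$, and consider a path with $s_0=\dots=s_{k-1}=0$. Suppose that $k$ is even. Using in turn \eqref{stop}, Lemma \ref{lem-DPP}, \eqref{dom} together with \eqref{Y0}, and Lemma \ref{lem-force}, we obtain
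\begin{align*}
\cE_{t_k}[\zeta+\lambda F]&\ge\cE_{t_k}\big[Y^0_{t_{k+1}}+\e s_k\big]\\
&\ge Y^0_{t_k}+\e\,\cE_{t_k}[s_k]-Ch^{\frac{1+\beta}2}\ \ge\ Y^0_{t_k}+\e(1-2e_m)-Ch^{\frac{1+\beta}2}.
\end{align*}
If $k$ is odd, the same steps give
\[
\cE_{t_k}[\zeta+\lambda F]\le Y^0_{t_k}+2\e e_m+Ch^{\frac{1+\beta}2}.
\]
Both $h^{(1+\beta)/2}$ and $\lambda Ne_m$ are $o(\e)$. So by \eqref{YF}, for large $n$,
\[
Y_{t_k}-Y^0_{t_k}\ge\tfrac78\e\ \text{ for even }k,\qquad Y_{t_k}-Y^0_{t_k}\le\tfrac18\e\ \text{ for odd }k .
\]
Consequently $\Sigma_n(Y-Y^0)\ge\frac34(k_n-1)\e\ge\frac12k_n\e$ whenever all the $x_{Q_k}$ are quiet.

Let $\dbP\in\cP$. By Lemma \ref{lem-LLN}, the probability that $\alpha\in\cO$ a.e.\ on $I$ and some $x_{Q_k}$ is not quiet is at most $k_ne_m$. By \eqref{Y0}, $\Sigma_n(Y^0)$ is the sum of a martingale transform bounded in $L^2$ and a remainder bounded in $L^1$ by $Ck_nh^{(1+\beta)/2}$. Therefore
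\[
\dbP\Big(|\Sigma_n(Y^0)|>\tfrac14k_n\e\Big)\le Cn^{8r+3}\big(h^{1/2}+h^{\beta/2}\big).
\]
For large $n$ these two probabilities add up to at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Countably many two-sided balls cover the set of two-sided matrices $a$ with $0\le a\le C_0I_d$. Let $S_i:=(1-2^{-i})T$. Consider the pairs consisting of a dyadic interval contained in $[0,T)$ and one of these balls. Arrange them in a sequence $(I_i,\cO_i)_{i\ge1}$ in which every pair occurs infinitely often and $I_i\subset[0,S_i]$.

We define $\zeta^1,\zeta^2,\dots$ inductively. At stage $i$, apply Proposition \ref{prop-step} with
\[
\zeta=\sum_{j<i}\zeta^j,\qquad S=S_i,\qquad S'=S_{i+1},\qquad I=I_i,\qquad\cO=\cO_i,\qquad r=i .
\]
Let $\zeta^i:=\zeta_{n_i}$, and write $\e^i,k^i,\Sigma^i$ for the corresponding $\e_{n_i},k_{n_i},\Sigma_{n_i}$. We choose $n_i>n_{i-1}$ so large that
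\begin{align}
&n_i\ge2^i,\qquad n_i\ge2^{i+4}/\e^j\ \text{ for all }j<i,\qquad k^i\e^i\ge2^i,\label{choice1}\\
&k^i(\e^i/8)^2\ge i\,\delta_{n_i},\qquad k^i(\e^i/8)^p\ge i\ \text{ for }1\le p\le2-1/i .\label{choice2}
\end{align}
This is possible because, at a given stage,
\[
k_n\e_n^p=|I'|\,n^{-(8i+3)p}\,h_n^{p/2-1}.
\]

Set $\xi:=\sum_i\zeta^i$. Since $\|\zeta^i\|_i\le1/n_i\le2^{-i}$, we have $\xi\in C_b^\infty(\Om)$ and $\|D\xi\|\le1$. By \eqref{choice1}, $|\xi-\sum_{j\le i}\zeta^j|\le\e^i/16$ for every $i$.

Let $(Y,Z,K)$ be given by Theorem \ref{thm-2BSDE}, and let $\dbP\in\cP$. Since $|Z|\le1$, the variables $\Sigma^i(\int Z\cdot dB)$ are bounded in $L^2$. By Chebyshev's inequality, the probability that the $i$-th one exceeds $k^i\e^i/8$ in absolute value is at most $C4^{-i}$. Combine this with Proposition \ref{prop-step} and the Borel-Cantelli lemma. We find that, $\dbP$-a.s.\ and for all large $i$,
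\[
\alpha\in\cO_i\text{ a.e.\ on }I_i\quad\Longrightarrow\quad|\Sigma^i(K)|\ge k^i\e^i/8 .
\]
The sum $\Sigma^i(K)$ has fewer than $k^i$ terms. So by H\"older's inequality, the last bound implies
\begin{equation}\label{pvar}
\sum_{Q\in\cD_{n_i},\ Q\subset I_i}|\Delta_QK|^p\ge k^i(\e^i/8)^p\qquad\text{for all }p\ge1 .
\end{equation}

Now let $I$ be as in the theorem. By continuity, there are a dyadic interval contained in $I\cap[0,T)$ and a ball of our family such that $\alpha$ lies in that ball a.e.\ on that interval. This pair occurs infinitely often. So \eqref{pvar} holds with $I_i\subset I$ for infinitely many $i$, and \eqref{choice2} gives both assertions.
\end{proof}

For the corollary we need one more lemma, proved in the Appendix.

\begin{lem}\label{lem-onesided}
Let $a\ge0$ satisfy $a:\g\le G(\g)$ for all $\g$. Let $\dbP^{t,a}$ be the law on $\Om^t$ of a Brownian motion with covariance $a$. Then $\cE_t[\zeta](\o)\ge\dbE^{t,a}[\zeta^{t,\o}]$ for all bounded Lipschitz $\zeta$. If instead $a:\g\ge G(\g)$ for all $\g$, the reverse inequality holds.
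\end{lem}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(i) Suppose that $Y$ is a $\dbP^{u,v}$-semimartingale on $[s,t]$. Then $K$ is a continuous semimartingale there, with zero quadratic variation, so it has finite variation. The process $\alpha=\si^2(u,v)$ is piecewise constant in time. By Theorem \ref{thm-sharp}, its values on $[s,t]$ are one-sided almost everywhere.

Conversely, suppose that these values are one-sided. If $a:\g\le G(\g)\le a':\g$ for all $\g$, then $a=a'$ and $G$ is linear, which is excluded. So all one-sided matrices are of the same type. Now apply Lemmas \ref{lem-DPP} and \ref{lem-onesided} on each interval of the partition of $(u,v)$. For the first type, the value process of every bounded Lipschitz payoff is a supermartingale on $[s,t]$. For the second type it is a submartingale.

(ii) Suppose that all the matrices $\si^2(u,v)$ are one-sided. They are then of the same type, so $G(\g)$ equals either $\sup_{u,v}\si^2(u,v):\g$ for all $\g$, or $\inf_{u,v}\si^2(u,v):\g$ for all $\g$. Thus $G$ is convex or concave, a contradiction. Hence some $\si^2(u,v)$ is two-sided, and we apply (i).
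\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-local}}

Let $\ell^x\in\Om^t$ go linearly from $0$ to $x$ on $Q$ and stay constant afterwards. Put $\varphi_\o(x):=\cE_{t'}[\zeta](\o\otimes_t\ell^x)$. This function is bounded and $L$-Lipschitz, and it depends on $\o$ only up to time $t$. Since $\zeta(\o)=\zeta(\o^Q)$, we have $\cE_{t'}[\zeta](\o)=\varphi_\o(\o_{t'}-\o_t)$. By Lemma \ref{lem-DPP},
\[
\cE_s[\zeta](\o)=w_\o(t'-s,\o_s-\o_t),\qquad s\in Q,
\]
where $w_\o$ solves \eqref{PDE} with initial condition $\varphi_\o$. Moreover $w_\o$ is $L$-Lipschitz in $x$, and $|w_\o(\tau,\cdot)-\varphi_\o|\le CL\sqrt\tau$.

Equation \eqref{PDE} is uniformly parabolic and has constant coefficients. We use the interior estimate of Wang \cite{Wang}: there are $\beta\in(0,1)$ and $C$, depending only on $d,c_0,C_0$, such that every viscosity solution $w$ on $(0,1]\times\{|y|<1\}$ is differentiable in space at $(1,0)$ and
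\[
|w(1-h,y)-w(1,0)-Dw(1,0)\cdot y|\le C\,(\osc w)\,(|y|^2+h)^{\frac{1+\beta}2},\qquad|y|\le\tfrac12,\quad0\le h\le\tfrac12 .
\]
The oscillation of $w_\o$ on $(0,\tau]\times\{|y-x|<\sqrt\tau\}$ is at most $CL\sqrt\tau$. After rescaling we obtain
\[
|w_\o(\tau-h,x+y)-w_\o(\tau,x)-Dw_\o(\tau,x)\cdot y|\le CL\tau^{-\beta/2}(|y|^2+h)^{\frac{1+\beta}2}
\]
for $0\le h\le\tau/2$ and $|y|\le\sqrt\tau/2$. For larger $|y|$ the left side is at most $CL|y|$, so the inequality remains true. We take $p_s(\o):=Dw_\o(\tau,\o_s-\o_t)$. It is $\cF_s$-measurable, being a limit of difference quotients. \qed

\subsection{Proof of Lemma \ref{lem-LLN}}

Let $h:=|Q|$. For $s\in Q$, let $U_s$ be the increment of $B$ from the last point of the subdivision of $Q$ up to $s$. By It\^o's formula,
\[
A_Q-\frac1h\int_Q\alpha_s\,ds=\frac1h\int_Q\big(U_s\,dB_s^\top+dB_s\,U_s^\top\big).
\]
Each entry on the right is the terminal value of a continuous martingale whose quadratic variation is at most $4C_0h^{-1}\sup_Q|U|^2$. Recall that a continuous martingale $M$ with $M_0=0$ satisfies
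\[
\dbP\big(\sup|M|\ge y,\ \langle M\rangle_T\le z\big)\le2e^{-y^2/(2z)} .
\]
Applied to the coordinates of $B$ on the $m$ subintervals, this gives
\[
\dbP\Big(\sup_Q|U|^2>hm^{-1/2}\Big)\le2dm\exp\big(-\sqrt m/(2dC_0)\big).
\]
Outside this event the quadratic variations above are at most $4C_0m^{-1/2}$. A second application, with $y=\eta/(2d)$, completes the proof. \qed

\subsection{Proof of Lemma \ref{lem-onesided}}

Let $a:\g\le G(\g)$ for all $\g$. Then the function $w$ of Lemma \ref{lem-DPP} (ii) is a bounded viscosity supersolution of $\partial_\tau w=\frac12a:D^2w$. By comparison for this linear equation with constant coefficients,
\[
w(\tau,x)\ge\dbE^{t,a}[\varphi(x+B_{t+\tau})].
\]
Backward induction over the nodes, using Lemma \ref{lem-DPP} (i), proves the claim for cylindrical Lipschitz $\zeta$.

For general $\zeta$, replace the path by its piecewise linear interpolation on $\cD_n$ and let $n\to\infty$. Both sides converge, by \eqref{dom} and the uniform moment bounds for $[B]$. The second case is symmetric. \qed

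\end{document}
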